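\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt,topsep=3pt}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\asadj}{\dashv_{as}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\as}{as}
\DeclareMathOperator*{\mat}{mat}
\DeclareMathOperator*{\qmat}{qmat}
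\DeclareMathOperator*{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\title{Paths of isometries and asymptotic adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Makeev's theorem that the relative uniform Roe
functor of a scalable pair is a right asymptotic adjoint of the functor
of continuous functions on that pair. Each of the two triangle composites
lifts to an explicit path of $*$-homomorphisms starting at the corner
embedding, and the adjunction follows at once. We also recover the
resulting isomorphism of monoids. Its form for separable $C^*$-algebras
is deduced directly from the corresponding theorem of Guentner, Higson
and Trout on ordinary asymptotic homomorphisms.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The $E$-theory of Connes and Higson~\cite{CH} is built from families of
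maps which become $*$-homomorphisms as a parameter tends to infinity.
In the language of~\cite{GHT}, such a family from $A$ to $B$ is a
$*$-homomorphism $A\to\fA B$, where
\[
\fT B\coloneqq C_b([0,\infty),B),\qquad
\fA B\coloneqq\fT B/C_0([0,\infty),B).
\]
Constant functions give a natural transformation
$\alpha\colon\Id\Rightarrow\fA$. We write $\K$ for tensoring with the
compact operators on $l_2(\{0,1,2,\dots\})$, and
$\iota\colon\Id\Rightarrow\K$ for the embedding into the $(0,0)$ corner.

The definition of $E$-theory involves suspending the source algebra.
Makeev~\cite{M20} found that this suspension can be traded for a Roe
algebra of $\mathbb Z$ in the target, and in~\cite{M23,Mgen} he explained
the phenomenon as a weak form of adjointness. An \emph{asymptotic
adjunction} $L\asadj R$ between endofunctors of $C^*$-algebras consists of
transformations $\eta\colon\Id\Rightarrow RL$ and
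$\varepsilon\colon LR\Rightarrow\fA\K$ satisfying the triangle identities
up to homotopy:
\begin{equation}\label{eq:triangles}
\varepsilon L\circ L\eta\simeq\alpha\iota L,\qquad
R\varepsilon\circ\eta R\simeq R\alpha\iota.
\end{equation}

Let $\sX$ be a locally compact metric space and $\sX_0$ a closed subspace.
Denote by $\fC B\coloneqq C_0(\sX,\sX_0,B)$ the algebra of functions in
$C_0(\sX,B)$ which are zero on $\sX_0$. The main theorem of~\cite{Msc}
asserts that $\fC\asadj\fN$ if the pair is scalable and has bounded coarse
geometry. Here $\fN$ is the relative uniform Roe functor of a
discretization, and scalability is a variant of the notion of Higson and
Roe~\cite{HR}. It follows that homotopy classes of $*$-homomorphisms
$\fC A\to\fA\K B$ and $A\to\fN\fA\K B$ correspond to each other when $A$
is separable. Applications to $E$-theory, extensions and $K$-homology are
given in~\cite[Section~3.4]{Msc}.

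In this paper we prove these results again, with the same hypotheses,
unit and counit. The proof of~\eqref{eq:triangles} in~\cite{Msc} passes
through five homotopies, one of which is an infinite concatenation. It
needs parametrized versions of $\eta$ and $\varepsilon$, and strictly
convergent sums in multiplier algebras. Our observation is that both
composites in~\eqref{eq:triangles} lift from $\fA$ to $\fT$, to paths of
genuine $*$-homomorphisms which start at the corner embedding. The paths
are given by the closed formulas~\eqref{eq:lambda} and~\eqref{eq:W}.
A single homotopy then suffices, namely the standard one joining a path of
$*$-homomorphisms to its initial value (cf.~\cite[Section~25.1]{Bl}).

Several ingredients come from earlier work. Deforming along the scaling by
$t\mapsto st$, building an isometry from a partition of unity, and rotating
into a corner all occur in~\cite[Section~3.3]{Msc}. Maps between Roe
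algebras given by conjugation with covering isometries go back
to~\cite{HRY}; for Roe functors see~\cite{Mhom}. Our contribution is the
pair of lifts, and a short argument for the separable case. The latter is
treated in~\cite[Section~4]{Msc} by repeating the reparametrization
argument of~\cite[Chapter~2]{GHT} inside Roe algebras. We instead use the
familiar passage to separable subalgebras and apply $\fN$ to the conclusion
of~\cite[Theorem~2.16]{GHT}. That theorem is also used in~\cite{Msc} for the
separable case, and plays no part in the adjunction. No result
of~\cite{Msc} is assumed.

Section~\ref{sec:good} fixes the terminology and contains the homotopy.
Section~\ref{sec:roe} constructs the Roe functors. The main theorem and the
isomorphism of monoids are proved in Section~\ref{sec:main}, and
Section~\ref{sec:sep} removes the colimit from this isomorphism for
separable $C^*$-algebras.

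\section{Good endofunctors}\label{sec:good}

The definitions in this section are those of~\cite{Mgen,Msc}. Tensor
products of $C^*$-algebras are maximal. Juxtaposition denotes composition
of functors and horizontal composition of natural transformations, and
$\circ$ denotes vertical composition. We put $IB\coloneqq C([0,1],B)$ and
write $\ev_t$ for evaluation at $t$. The quotient map
$\fT\Rightarrow\fA$ is denoted by $\as$, and the class of a function $g$ by
$\as_t g(t)$.

\subsection{Labelings}

\begin{defn}
An endofunctor $F$ of the category of $C^*$-algebras is \emph{good} if it
preserves the zero algebra and pullbacks along split surjections, and is
equipped with a \emph{labeling}. This is a family of $*$-homomorphisms
\[
\kappa\colon A\otimes FB\to F(A\otimes B),
\]
natural in $A$ and $B$ and compatible with the associativity and unit
isomorphisms of $\otimes$. A natural transformation is \emph{labeled} if it
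commutes with the maps $\kappa$.
\end{defn}

Good endofunctors are closed under composition, and labeled transformations
under both kinds of composition. The standard examples are $I$, $\K$,
$\fC$, $\fT$ and $\fA$ (for the last one see~\cite[Lemma~2.5]{GHT}). The
first three are given by tensoring with a fixed algebra, so they commute
with each other.

\begin{rem}\label{rem:labeled}
For these functors, for the Roe functors below, and for all their
composites, an element of $FB$ is represented by a $B$-valued function of
several variables, some of which may be matrix indices. The map $F\phi$
applies $\phi$ to every value, and $\kappa(a\otimes\,\cdot\,)$ applies
$b\mapsto a\otimes b$ to every value. Suppose that $*$-homomorphisms
$FB\to GB$ are given on generators by a formula in which each output value
is a finite linear combination of input values, chosen independently of
$B$. Such a formula commutes with both operations, so it defines a labeled
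natural transformation. All the transformations constructed below are of
this kind. Thus we only have to check that their components are
well-defined $*$-homomorphisms.
\end{rem}

\subsection{Homotopies}

\begin{defn}
Labeled transformations $\gamma_0,\gamma_1\colon F\Rightarrow G$ are
\emph{homotopic}, written $\gamma_0\simeq\gamma_1$, if
$\gamma_j=G\ev_j\circ\,\Gamma$ for $j=0,1$ and some labeled
$\Gamma\colon F\Rightarrow GI$. An \emph{asymptotic adjunction}
$L\asadj R$ of good endofunctors is a pair of labeled transformations
$\eta\colon\Id\Rightarrow RL$ and $\varepsilon\colon LR\Rightarrow\fA\K$
satisfying~\eqref{eq:triangles}.
\end{defn}

\begin{lem}\label{lem:path}
Let $F$ and $G$ be good, let $H$ be $\K$ or $\K\fC$, and let
$\gamma\colon F\Rightarrow G\fT H$ be labeled. Then
\[
(G\as H)\circ\gamma\simeq(G\alpha H)\circ(G\ev_0H)\circ\gamma.
\]
\end{lem}

\begin{proof}
A continuous function is uniformly continuous on compact intervals, so
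$g\mapsto\as_t\,(s\mapsto g(st))$ defines a labeled transformation
$h\colon\fT H\Rightarrow\fA IH\cong\fA HI$. The homotopy is
$Gh\circ\gamma$.
\end{proof}

\section{Roe functors}\label{sec:roe}

Let $X$ be a discrete metric space of \emph{bounded geometry}, that is,
\[
c_R\coloneqq\sup_{x\in X}\#\{y\in X\mid\dist(x,y)\le R\}<\infty
\quad\text{for all }R>0.
\]
In particular, $X$ is countable. A matrix $m=\mat_{x,y\in X}m_{x,y}$ over
a $C^*$-algebra $B$ has \emph{propagation at most $R$} if $m_{x,y}=0$
whenever $\dist(x,y)>R$. We call $m$ a \emph{band matrix} if it has finite
propagation and uniformly bounded entries. Put
\begin{equation}\label{eq:norm}
\norm m\coloneqq\sup\bigl\{\norm{(m_{x,y})_{x,y\in Y}}_{M_Y(B)}
\bigm| Y\subset X\text{ finite}\bigr\}.
\end{equation}
This is the operator norm on the Hilbert module $l_2(X,B)$, and also on
$l_2(X)\otimes\mathcal H$ for any faithful representation of $B$ on
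$\mathcal H$. If the propagation is at most $R$, the Schur test gives
\begin{equation}\label{eq:schur}
\norm m\le c_R\sup_{x,y}\norm{m_{x,y}}.
\end{equation}

\begin{defn}
Let $\fM B$ be the completion of the $*$-algebra of band matrices over $B$.
Given $X_0\subset X$, let $P_R$ be the diagonal projection onto
$\{x\mid\dist(x,X_0)<R\}$, where $\dist(x,\varnothing)=\infty$. A band
matrix $m$ is \emph{supported near $X_0$} if $m=P_Rm$ for some $R$. The
closure of the set of such matrices is an ideal $\fJ B\subset\fM B$, and we
put $\fN B\coloneqq\fM B/\fJ B$. The class of $m$ is denoted by
$\overline m$ or by $\qmat_{x,y}m_{x,y}$.
\end{defn}

In~\cite{Msc}, $\fM$, $\fJ$ and the \emph{relative uniform Roe functor}
$\fN$ are denoted by $\fM^u_X$, $\fM^u_{X\supset X_0}$ and
$\fN^u_{X,X_0}$.

\begin{lem}\label{lem:functor}
A completely bounded linear map $\phi\colon B\to B'$, applied entrywise,
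induces a bounded linear map $\fN\phi\colon\fN B\to\fN B'$. This
construction respects sums and compositions, and it preserves
$*$-homomorphisms and injective $*$-homomorphisms.
\end{lem}

\begin{proof}
By~\eqref{eq:norm}, the entrywise map is bounded on band matrices, and it
does not enlarge supports. This gives everything but injectivity. Since
$P_R\,\fM B\subset\fJ B$ and $(1-P_R)n\to0$ for $n\in\fJ B$, we have
$\norm{\overline m}=\lim_{R\to\infty}\norm{(1-P_R)m}$. An injective
$*$-homomorphism preserves the right-hand side by~\eqref{eq:norm}.
\end{proof}

For a $C^*$-subalgebra $B\subset B'$ we therefore regard $\fN B$ as a
$C^*$-subalgebra of $\fN B'$. Additivity also gives
$\fN(B_1\oplus B_2)=\fN B_1\oplus\fN B_2$.

\begin{prop}\label{prop:good}
The functor $\fN$ preserves pullbacks along every $*$-homomorphism with a
completely bounded linear right inverse. It is good, with the labeling
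$a\otimes\overline m\mapsto\qmat_{x,y}(a\otimes m_{x,y})$.
\end{prop}

\begin{proof}
Let $P\subset B_1\oplus B_2$ be the pullback of $\phi_1\colon B_1\to B$ and
$\phi_2\colon B_2\to B$, and let $\ell$ be a completely bounded right
inverse of $\phi_2$. The map
\[
r(b_1,b_2)\coloneqq\bigl(b_1,\;b_2+\ell(\phi_1b_1-\phi_2b_2)\bigr)
\]
takes values in $P$. So $\fN r$ takes values in $\fN P$, and by the same
formula it fixes the pullback of $\fN\phi_1$ and $\fN\phi_2$ pointwise.
Hence this pullback is contained in $\fN P$. The other inclusion holds by
functoriality.

The maps $b\mapsto a\otimes b$ are completely bounded. Hence the formula for
the labeling defines a $*$-homomorphism on the algebraic tensor product of
$A$ and $\fN B$, which extends to the maximal one. The axioms of a labeling
hold entrywise, and $\fN0=0$.
\end{proof}

\section{Scalable pairs and Roe functors}\label{sec:main}

Throughout this section $\sX$ is a nonempty locally compact metric space and
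$\sX_0\subset\sX$ is closed, possibly empty. We first list the data
of~\cite[Section~3]{Msc}.

\subsection{Scalings and discretizations}

\begin{defn}
The pair $(\sX,\sX_0)$ is \emph{scalable} if it has a \emph{scaling}: a
continuous map $\sX\times[0,\infty)\to\sX$, $(z,t)\mapsto\sigma_tz$, such
that
\begin{enumerate}[label=\textbf{(S\arabic*)}]
\item $\sigma_0=\id$, and $\sigma_t(\sX_0)\subset\sX_0$ for all $t$;
\item $\bigcup_{t\le T}\sigma_t^{-1}(\mathsf B)$ is bounded for every
bounded $\mathsf B\subset\sX$ and every $T>0$;
\item $\dist(\sigma_tz,\sigma_tz')\le\rho_t(\dist(z,z'))$ for
non-decreasing functions $\rho_t$ which satisfy, for every $R$,
\[
\rho(R)\coloneqq\sup_t\rho_t(R)<\infty,\qquad
\lim_{t\to\infty}\rho_t(R)=0.
\]
\end{enumerate}
\end{defn}

\begin{defn}\label{def:discr}
Let $\Delta>0$. A \emph{$\Delta$-discretization} $(X,X_0)$ of
$(\sX,\sX_0)$ consists of a set $X\subset\sX$ whose distinct points are at
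distance at least $\Delta$ and whose open $\Delta$-balls cover $\sX$,
together with $X_0\coloneqq\{x\in X\mid\dist(x,\sX_0)<\Delta\}$. A
\emph{square partition of unity} for it is a family of real functions
$v_x\in C_0(\sX)$, $x\in X$, with $\sum_xv_x^2=1$ and $v_x(z)=0$ whenever
$\dist(z,x)\ge\Delta$.
\end{defn}

Fix a scaling, a $\Delta$-discretization with $X$ of bounded geometry, and a
square partition of unity. In particular, $\sX$ has \emph{bounded coarse
geometry}, meaning that it has a coarsely dense discrete subspace of
bounded geometry. As in~\cite{Msc}, the functions $v_x$ are required to lie
in $C_0(\sX)$. This makes closed bounded sets compact, because on such a set
a finite sum of the $v_x^2$ equals~$1$.

Number the points of $X$ starting from $0$, so that compact $X$-by-$X$
matrices over $B$ become elements of $\K B$ (padded by zeros if $X$ is
finite). Let $e_x$ and $e_{x,y}$ be the basis vectors of $l_2(X)$ and the
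matrix units. Then
\[
v(z)\coloneqq\sum_{x\in X}v_x(z)e_x
\]
is a real unit vector. It is continuous in $z\in\sX$, the sum being locally
finite, and $v(u)=\pm e_u$ for $u\in X$.

Each of $X_0$ and $\sX_0$ lies in the $\Delta$-neighborhood of the other, so
either can be used to test whether a matrix is supported near $X_0$. Put
$\chi_x\coloneqq1$ if $\dist(x,X_0)>\Delta$, and $\chi_x\coloneqq0$
otherwise. Then
\begin{equation}\label{eq:chi}
\chi_x=1\implies v_x|_{\sX_0}=0,\qquad
\chi_x=0\implies\dist(x,\sX_0)\le2\Delta,
\end{equation}
and every band matrix $m$ satisfies
\begin{equation}\label{eq:cutoff}
\qmat_{x,y}(\chi_x\chi_ym_{x,y})=\qmat_{x,y}m_{x,y}.
\end{equation}

\begin{lem}\label{lem:scaling}
For $f\in C_0(\sX)$ and $R>0$, put
\[
\omega_t(f,R)\coloneqq\sup\{|f(\sigma_tz)-f(\sigma_tz')|\mid
\dist(z,z')\le R\}.
\]
\begin{enumerate}
\item The map $t\mapsto f\circ\sigma_t$ is a bounded continuous path in
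$C_0(\sX)$.
\item $\omega_t(f,R)\to0$ as $t\to\infty$.
\item If $f|_{\sX_0}=0$ and $\dist(z,\sX_0)<R$, then
$|f(\sigma_tz)|\le\omega_t(f,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we may assume that $f$ has compact support. By (S2), the functions
$f\circ\sigma_t$ with $t\le T$ are supported in one compact set $K$, and
$f(\sigma_tz)$ is uniformly continuous on $K\times[0,T]$. Statement (ii)
follows from (S3) and the uniform continuity of $f$. For (iii), take
$z'\in\sX_0$.
\end{proof}

\subsection{The unit and the counit}

\begin{lem}\label{lem:unit}
The formula $b\mapsto\qmat_{x,y}(\chi_x\chi_yv_xv_y\otimes b)$ defines a
labeled transformation $\eta\colon\Id\Rightarrow\fN\fC$.
\end{lem}

\begin{proof}
The matrix $\mat_{x,y}v_xv_y$ is a projection of propagation at most
$2\Delta$. So $b\mapsto\qmat_{x,y}(v_xv_y\otimes b)$ is a $*$-homomorphism
into $\fN C_0(\sX,B)$. It agrees with the stated formula
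by~\eqref{eq:cutoff}, and hence takes values in the subalgebra $\fN\fC B$
by~\eqref{eq:chi}.
\end{proof}

For $f\in C_0(\sX)$, put $d_t(f)\coloneqq\diag_{u\in X}f(\sigma_tu)$.
Compact sets meet $X$ in finite sets, so by Lemma~\ref{lem:scaling}(i) this
is a bounded continuous path of compact operators on $l_2(X)$.

\begin{lem}\label{lem:counit}
For $f\in C_0(\sX)$ and $m\in\fM B$, the function $t\mapsto d_t(f)m$ lies in
$\fT\K B$, and
\begin{equation}\label{eq:comm}
\lim_{t\to\infty}\norm{d_t(f)m-md_t(f)}=0.
\end{equation}
The formula $f\otimes\overline m\mapsto\as_td_t(f)m$ defines a labeled
transformation $\varepsilon\colon\fC\fN\Rightarrow\fA\K$.
\end{lem}

\begin{proof}
By density, it is enough to prove the first two assertions for a band
matrix $m$, say of propagation at most $R$. The product of a finite scalar
matrix with $m$ is a finite matrix over $B$, which gives the first. The
commutator has entries $(f(\sigma_tx)-f(\sigma_ty))m_{x,y}$, so
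by~\eqref{eq:schur} its norm is at most $c_R\,\omega_t(f,R)\norm m$. This
gives~\eqref{eq:comm}.

If $f|_{\sX_0}=0$, then $d_t(f)P_R\to0$ for every $R$ by
Lemma~\ref{lem:scaling}(ii) and (iii). Hence $d_t(f)m\to0$ for
$m\in\fJ B$. The formula is thus well defined on the algebraic tensor
product of $C_0(\sX,\sX_0)$ and $\fN B$. It is a $*$-homomorphism
by~\eqref{eq:comm}, and so extends to the maximal tensor product
$\fC\fN B$.
\end{proof}

We can now state the main theorem, which is that
of~\cite[Section~3.2]{Msc}.

\begin{thm}\label{thm:main}
Suppose that $(\sX,\sX_0)$ is scalable and that $\sX$ has bounded coarse
geometry. For every scaling, every $\Delta$-discretization $(X,X_0)$ of
bounded geometry and every square partition of unity, the transformations
$\eta$ and $\varepsilon$ of Lemmas~\ref{lem:unit} and~\ref{lem:counit} form
an asymptotic adjunction $\fC\asadj\fN$.
\end{thm}

\subsection{Proof of the main theorem}

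The unit does not depend on the scaling, and the counit depends on
$\sigma_t$ only for large $t$. Replace $\sigma_t$ by $\sigma_{\tau(t)}$,
where $\tau\colon[0,\infty)\to[0,\infty)$ is continuous, zero on $[0,1]$, and
equal to $t$ for $t\ge2$. This is again a scaling, so we may assume that
\[
\sigma_t=\id\quad\text{for }0\le t\le1.
\]
We spend this initial interval on a rotation through the angle
$\theta_t\coloneqq\frac\pi2\min(t,1)$. Note that
$i\cos\theta\,\xi+\sin\theta\,\xi'$ is a unit vector for any two real unit
vectors $\xi$ and $\xi'$, orthogonal or not.

By Lemma~\ref{lem:path}, the next two propositions give the two
identities~\eqref{eq:triangles}, and hence prove Theorem~\ref{thm:main}.

\begin{prop}\label{prop:left}
There is a labeled transformation $\lambda\colon\fC\Rightarrow\fT\K\fC$ with
\[
(\ev_0\K\fC)\circ\lambda=\iota\fC,\qquad
(\as\K\fC)\circ\lambda=\varepsilon\fC\circ\fC\eta.
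\]
\end{prop}

\begin{proof}
Identify $\K\fC B$ with $C_0(\sX,\sX_0,\K B)$, and put
\begin{equation}\label{eq:lambda}
w_t(z)\coloneqq i\cos\theta_t\,e_0+\sin\theta_t\,v(z),\qquad
\lambda_t(g)(z)\coloneqq w_t(z)w_t(z)^*\otimes g(\sigma_tz)
\end{equation}
for $g\in\fC B$. The rank one projection $w_t(z)w_t(z)^*$ is continuous in
$z$, and is continuous in $t$ uniformly in $z$. By
Lemma~\ref{lem:scaling}(i) and (S1), the maps $\lambda_t$ therefore form a
$*$-homomorphism $\fC B\to\fT\K\fC B$. At $t=0$ we get
$\lambda_0(g)=e_{0,0}\otimes g$.

The composite $\varepsilon\fC\circ\fC\eta$ sends $f\otimes b$ to
$\as_t\mat_{x,y}(f(\sigma_tx)\chi_x\chi_yv_xv_y\otimes b)$. For $t\ge1$, the
difference between this matrix and $\lambda_t(f\otimes b)$ has propagation
at most $2\Delta$, and its $(x,y)$ entry is the function
\[
z\mapsto\bigl(\chi_x\chi_yf(\sigma_tx)-f(\sigma_tz)\bigr)\,v_x(z)v_y(z)\,b.
\]
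This vanishes unless $z$ is at distance less than $\Delta$ from both $x$ and
$y$. For such $z$ the bracket has modulus at most $\omega_t(f,3\Delta)$.
Indeed, if $\chi_x\chi_y=1$, this holds by the definition of $\omega_t$.
Otherwise $\dist(z,\sX_0)<3\Delta$ by~\eqref{eq:chi}, and
Lemma~\ref{lem:scaling}(iii) applies. By~\eqref{eq:schur}, the difference
has norm at most $c_{2\Delta}\,\omega_t(f,3\Delta)\norm b$, which tends
to~$0$.
\end{proof}

\begin{prop}\label{prop:right}
There is a labeled transformation $\mu\colon\fN\Rightarrow\fN\fT\K$ with
\[
(\fN\ev_0\K)\circ\mu=\fN\iota,\qquad
(\fN\as\K)\circ\mu=\fN\varepsilon\circ\eta\fN.
\]
\end{prop}

\begin{proof}
Define $W_t\colon l_2(X)\to l_2(X)\otimes l_2(X)$ by
\begin{equation}\label{eq:W}
W_te_u\coloneqq i\cos\theta_t\;e_u\otimes e_0
+\sin\theta_t\;v(\sigma_tu)\otimes e_u.
\end{equation}
This is a tensor product of two unit vectors. For $t\le1$ the first of them
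can be taken to be $e_u$, because $v(\sigma_tu)=\pm e_u$. For $t\ge1$ the
second is $e_u$. In both cases the vectors $W_te_u$ are orthonormal, so
$W_t$ is an isometry. We have $W_t\xi=\sum_xe_x\otimes a_x(t)\xi$, where
\[
a_x(t)\coloneqq i\cos\theta_t\,e_{0,x}+\sin\theta_t\,d_t(v_x)
\]
is a continuous path of compact contractions. For a band matrix $m$ over
$B$, put
\[
\mu(m)\coloneqq\mat_{x,y}\bigl(t\mapsto a_x(t)\,m\,a_y(t)^*\bigr).
\]
The entries lie in $\fT\K B$ and have norm at most $\norm m$.

Note that $a_x(t)e_u\ne0$ implies $\dist(x,\sigma_tu)<\Delta$. So if
$\mu(m)_{x,y}\ne0$, there are $t\ge0$ and $u,u'\in X$ such that
\[
m_{u,u'}\ne0,\qquad\dist(x,\sigma_tu)<\Delta,\qquad
\dist(y,\sigma_tu')<\Delta.
\]
By (S3), $\dist(u,u')\le R$ gives $\dist(x,y)\le\rho(R)+2\Delta$. By (S3)
and (S1), $\dist(u,\sX_0)<R$ gives $\dist(x,\sX_0)\le\rho(R)+\Delta$. Thus
$\mu(m)$ is a band matrix, and it is supported near $X_0$ if $m$ is.

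In a faithful representation of $B$, the value of $\mu(m)$ at $t$ is the
operator $(W_t\otimes1)m(W_t\otimes1)^*$. Hence $\mu$ is a $*$-homomorphism
on band matrices, and~\eqref{eq:norm} gives
$\norm{\mu(m)}=\sup_t\norm{\mu(m)(t)}=\norm m$. So $\mu$ extends to $\fM B$
and descends to a $*$-homomorphism $\fN B\to\fN\fT\K B$.

It remains to check the two identities on a band matrix $m$. The first
holds because $a_x(0)\,m\,a_y(0)^*=e_{0,0}\otimes m_{x,y}$. For the second,
$a_x(t)=d_t(v_x)$ when $t\ge1$, so~\eqref{eq:comm} gives the equality
\[
\as_t\,a_x(t)\,m\,a_y(t)^*=\as_t\,d_t(v_xv_y)\,m
\]
in $\fA\K B$ for each pair $x,y$. By~\eqref{eq:cutoff}, the matrix with
these entries has the class
\[
\qmat_{x,y}\as_t\,d_t(\chi_x\chi_yv_xv_y)\,m
=(\fN\varepsilon\circ\eta\fN)(\overline m).\qedhere
\]
\end{proof}

\subsection{The isomorphism theorem}

For a good endofunctor $F$, an \emph{$F$-homotopy} between
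$*$-homomorphisms $\varphi_0,\varphi_1\colon A\to FB$ is a $*$-homomorphism
$\Theta\colon A\to FIB$ with $F\ev_j\circ\,\Theta=\varphi_j$. Homotopies can
be concatenated because $F$ preserves pullbacks along evaluations. Let
$[A,F,B]$ be the set of $F$-homotopy classes. Applying $F$ to the block sum
$\K B\oplus\K B\to M_2(\K B)\cong\K B$ makes $[A,F\K,B]$ a commutative
monoid. In the colimits below, the connecting maps are induced by
$\alpha\fA^n\colon\fA^n\Rightarrow\fA^{n+1}$.

\begin{thm}\label{thm:iso}
Under the hypotheses of Theorem~\ref{thm:main}, the map
$\Phi(\varphi)\coloneqq\fN\varphi\circ\eta A$ induces an isomorphism of
monoids
\[
\colim_n[\fC A,\fA^n\K,B]\cong\colim_n[A,\fN\fA^n\K,B],
\]
natural in the $C^*$-algebras $A$ and $B$. For separable $A$, it induces an
isomorphism $[\fC A,\fA\K,B]\cong[A,\fN\fA\K,B]$.
\end{thm}

\begin{proof}
The first statement is a formal consequence of the adjunction, as
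in~\cite{M23,Mgen}; we include the argument. The map $\Phi$ is natural and
commutes with the connecting maps. It is additive because $\fN$ preserves
direct sums. Put $D\coloneqq\fA^n\K B$ and consider
\[
\beta\colon\K D\xrightarrow{\ \kappa\ }\fA^n\K\K B\cong D.
\]
The map $\K B\xrightarrow{\iota}\K\K B\cong\K B$ is conjugation by an
isometry of $l_2$, and such a map is homotopic to the identity
(see~\cite[Section~1.3]{JT}). Applying $\fA^n$ gives
$\beta\circ\iota D\simeq\id_D$.

For $\psi\colon A\to\fN D$, put
$\Psi(\psi)\coloneqq\fA\beta\circ\varepsilon D\circ\fC\psi\colon
\fC A\to\fA D$. Both $\Phi$ and $\Psi$ are natural in $B$, so they preserve
homotopy. Naturality of $\eta$ and $\varepsilon$ and Theorem~\ref{thm:main}
give
\begin{align*}
\Psi\Phi(\varphi)
&=\fA(\beta\circ\K\varphi)\circ(\varepsilon\fC\circ\fC\eta)A
\simeq\alpha D\circ\beta\circ\iota D\circ\varphi
\simeq\alpha D\circ\varphi,\\
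\Phi\Psi(\psi)
&=\fN\fA\beta\circ(\fN\varepsilon\circ\eta\fN)D\circ\psi
\simeq\fN(\alpha D\circ\beta\circ\iota D)\circ\psi
\simeq\fN\alpha D\circ\psi.
\end{align*}
Here the homotopies of Theorem~\ref{thm:main} are brought into the required
form by commuting $I$ with $\K$ and $\fC$ and applying the labeling
$ID\to\fA^n\K IB$. Both composites are thus the connecting maps, and $\Phi$
is bijective on the colimits.

The second statement now follows from Theorems~\ref{thm:GHT}
and~\ref{thm:sep} below, applied to $\K B$.
\end{proof}

\section{Separable algebras}\label{sec:sep}

We regard the injective maps $\alpha\fA^nB$ as inclusions
$\fA B\subset\fA^2B\subset\cdots$, and use the following theorem about
ordinary asymptotic homomorphisms.

\begin{thm}[{\cite[Theorem~2.16]{GHT}}]\label{thm:GHT}
For a separable $C^*$-algebra $E$ and any $C^*$-algebra $B$, the map
$[E,\fA,B]\to\colim_n[E,\fA^n,B]$ is bijective.
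\end{thm}

Its analogue for Roe functors is the technical theorem
of~\cite[Section~4]{Msc}.

\begin{thm}\label{thm:sep}
Let $\fN$ be the relative uniform Roe functor of any pair $(X,X_0)$ of
bounded geometry. For a separable $C^*$-algebra $A$ and any $C^*$-algebra
$B$, the map $[A,\fN\fA,B]\to\colim_n[A,\fN\fA^n,B]$ is bijective.
\end{thm}

\begin{proof}
Every $*$-homomorphism $A\to\fN D$ takes values in $\fN E$ for some
separable $C^*$-subalgebra $E\subset D$. Indeed, its image lies in the
closure of the classes of countably many band matrices. These have
countably many entries in all, and we let $E$ be generated by them.

\emph{Surjectivity.} Given $\varphi\colon A\to\fN\fA^nB$ with $n\ge1$,
choose a separable $E\subset\fA^nB$ with $\varphi(A)\subset\fN E$. By
Theorem~\ref{thm:GHT}, for some $k\ge n$ there is a homotopy
$H\colon E\to\fA^kIB$ from the inclusion of $E$ to a $*$-homomorphism
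$\psi\colon E\to\fA B$. Then $\fN H\circ\varphi$ joins $\varphi$ to
$\fN\psi\circ\varphi\colon A\to\fN\fA B$.

\emph{Injectivity.} Let $\varphi_0,\varphi_1\colon A\to\fN\fA B$ be joined
by $\Theta\colon A\to\fN\fA^nIB$. The endpoint map
\[
(\pi_0,\pi_1)\coloneqq(\fA^n\ev_0,\fA^n\ev_1)\colon
\fA^nIB\to\fA^nB\oplus\fA^nB
\]
has a completely positive right inverse, namely linear interpolation
followed by the labeling $I\fA^nB\to\fA^nIB$. Let $P\subset\fA^nIB$ be the
preimage of $\fA B\oplus\fA B$. This is a pullback along $(\pi_0,\pi_1)$, so
$\Theta(A)\subset\fN P$ by Proposition~\ref{prop:good}. Choose a separable
$E\subset P$ with $\Theta(A)\subset\fN E$. The inclusion $E\subset\fA^nIB$
is an $\fA^n$-homotopy between $\pi_0,\pi_1\colon E\to\fA B$. By
Theorem~\ref{thm:GHT}, these two maps are also joined by some
$H\colon E\to\fA IB$. Then $\fN H\circ\Theta\colon A\to\fN\fA IB$ joins
$\varphi_0$ to $\varphi_1$.
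\end{proof}

\end{document}
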